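# Minimax estimation of the Laplace-Beltrami operator under a lower Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the weighted Laplace-Beltrami operator of an unknown space from the geodesic distances between random points. We assume only a lower bound on the Ricci curvature, an upper bound $N$ on the dimension, bounds on the diameter, and a positive Lipschitz sampling density. The space may be singular or collapsed. A data-driven procedure recovers the resolvent, the eigenvalues and the eigenfunctions at the rate $n^{-2/(N+2)}$, up to logarithms, and it adapts to a smaller effective dimension. For the resolvent and the eigenfunctions, the exponent cannot be improved even on a known smooth manifold. The proof rests on a theorem about approximation by minima of squared distance functions.

## 1 Introduction

Spectral methods such as Laplacian eigenmaps [BN03] treat a matrix built from a sample as an approximation of a Laplace-Beltrami operator. Chazal, Giulini and Michel [CGM16] chose the bandwidth of this matrix by Lepski's method. They estimated the Laplacian of one smooth function on a $d$-dimensional manifold at the rate $n^{-1/(d+4)}$. Their rule involves unknown geometric constants, and they left open the data-driven estimation of the spectrum and of the operator itself.

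Much is now known for deterministic bandwidths on smooth submanifolds. Up to logarithms, the spectral rate is $n^{-1/(2d)}$ in [GGHS20], for Lipschitz densities. For smoother densities it is $n^{-1/(d+4)}$ in [CG22] and $n^{-2/(d+4)}$ in [GLV25]; see also [Div26]. Aino [Ain24] obtains $n^{-1/(d+2)}$ under bounds on the sectional curvature and the injectivity radius. On a *known* manifold of dimension $d\ge3$, with a density of smoothness $\alpha\ge2$, Chaubet and Divol [CD25] show that the minimax rate for eigenfunctions is $n^{-(\alpha+1)/(2\alpha+d)}$.

These rates require the manifold to look flat at small scales. Yet a lower Ricci bound already makes the spectrum a continuous function of the metric measure space, even under collapse [CC00]. The closest statistical result under this hypothesis is due to Inagaki [Ina25]. It also assumes a lower bound on the volume and an upper bound on the Hessian of the log-density, and its error bound is at least of order $n^{-d/(d+2)^2}$.

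We determine the minimax exponent for the resolvent and the eigenfunctions under a lower Ricci bound, with no condition on volume, injectivity radius or reach. The exponent is $2/(d+2)$, which is the value at $\alpha=1$ of the known-manifold formula. The eigenvalues are estimated at the same rate. For $d>2$ this error is smaller than the spacing $n^{-1/d}$ of the sample. The estimators need neither the dimension nor any geometric constant. Unlike most of the works above, we observe geodesic distances, and we make no claim of computational efficiency.

Our method is a Rayleigh-Ritz procedure whose trial functions are minima of squared distances to sample points. The length of the gradient of such a function can be read *exactly* from the distances, so the energy has no discretization bias. The difficulty is to prove that these functions approximate well under a Ricci bound alone.

We borrow several ideas. Galerkin estimation of Laplacians from Euclidean data is studied in [CB24]. Envelopes of paraboloids are the max-plus finite elements of optimal control [AGL08, GMQ11]. Contact sets of paraboloids at several scales come from elliptic regularity theory [CC95]. They were brought to manifolds in [Cab97, WZ13] and to nonsmooth spaces in [Gig22, MS22, Han24]. We also use the averaged excess argument of [CN12], complexity penalties [Mas07], and minimum distance estimation [Yat85].

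Section 2 defines the estimators and Section 3 states the results. Section 4 outlines the main geometric argument, and Section 5 discusses the limits of the results. Complete proofs are in the appendices.

## 2 A Rayleigh-Ritz procedure for estimating the Laplace-Beltrami operator

Fix $K\ge0$, $N\ge2$, $D\ge1$ and $\ell\ge0$. Let $(M,\rho,\mu)$ be an $\mathrm{RCD}(-K,N)$ space, where $\mu$ is a probability measure of full support and $D^{-1}\le\operatorname{diam}M\le D$. The main example is a closed connected Riemannian manifold of dimension at most $N$ with $\mathrm{Ric}\ge-K$, with its geodesic distance and normalized volume. Convex bodies, compact Alexandrov spaces and collapsed Ricci limits are other examples.

Let $P=p\mu$ be a probability measure such that $\log p$ is $\ell$-Lipschitz. In particular $e^{-\ell D}\le p\le e^{\ell D}$. We write $Pf=\int f\,dP$, denote the $L^q(P)$ norm by $\|\cdot\|_q$, and put
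$$\|f\|^2=P(|\nabla f|^2+f^2).$$
Let $\Delta\le0$ be the Laplacian of $(M,\rho,\mu)$. The weighted operator and its resolvent are
$$\Delta_P=\Delta+\langle\nabla\log p,\nabla\,\cdot\,\rangle,\qquad T=(1-\Delta_P)^{-1}.$$
The eigenvalues of $-\Delta_P$ are $0=\lambda_0<\lambda_1\le\cdots$, with eigenfunctions $\phi_j$ orthonormal in $L^2(P)$.

We describe the resolvent through its quadratic form. For $\nu=\psi\mu$ with $\psi\in L^2$, put $u_\nu=T(\psi/p)$ and $G(\nu)=\nu(u_\nu)$. Every Sobolev function $f$ satisfies
$$2\nu(f)-\|f\|^2=G(\nu)-\|f-u_\nu\|^2.\tag{1}$$
We compare two such forms by the supremum of their difference over $|\psi|\le1$. By polarization, this is within a factor two of the $L^\infty(\mu)\to L^1(\mu)$ distance between the operators $\psi\mapsto u_{\psi\mu}$.

### 2.1 Trial functions

The sample consists of $2n$ independent points of law $P$: landmarks $Z_1,\dots,Z_n$ and evaluation points $X_1,\dots,X_n$. We observe the distances $\rho(X_i,Z_j)$. Let $P_n$ be the empirical measure of the $X_i$, and put
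$$L=\log n,\qquad \omega_j(r)=\int_0^r\min(2^{j+1}t,L)\,dt.$$
Thus $\omega_j$ is the parabola $2^jr^2$, continued linearly once its slope reaches $L$. For $m\le n$, let $\mathcal F_m$ consist of $0$ and the functions
$$f=L\wedge\min_{i\le m,\ 0\le j\le\log_2n}\big\{a_{ij}+\omega_j(\rho(\cdot,Z_i))\big\},\qquad a_{ij}\in\big(n^{-1}\mathbb Z\cap[-L,L]\big)\cup\{+\infty\}.$$
Then $|f|\le L$, $|\nabla f|\le L$ and $\log|\mathcal F_m|\le CmL^2$.

Distance functions have unit gradient almost everywhere. So, for almost every $x$, the value $|\nabla f|(x)$ is $\omega_j'(\rho(x,Z_i))$ if the pair $(i,j)$ attains the minimum, and $0$ if the constant $L$ does. Almost surely, $f(X_i)$ and $|\nabla f|(X_i)$ are therefore known for every $f\in\mathcal F_n$.

The number $m$ of landmarks plays the role of the bandwidth. It is selected through the penalty
$$\operatorname{pen}(m)=L^5m/n.$$
We write $\operatorname{pen}(f)$ for its value at the least $m$ such that $f\in\mathcal F_m$.

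### 2.2 The estimators

**Resolvent.** Following (1), define for any signed measure $\nu$
$$\hat G(\nu)=\max_{f\in\mathcal F_n}\big\{2\nu(f)-P_n(|\nabla f|^2+f^2)-\operatorname{pen}(f)\big\},\tag{2}$$
and let $\hat u_\nu$ be a maximizer. The argument $\nu$ is supplied by the user, through the numbers $\nu(f)$. The next two estimators depend only on the observed distances.

**Eigenvalues.** Put $\hat\Lambda_{-1}=0$ and $\hat\lambda_k=\hat\Lambda_k-\hat\Lambda_{k-1}$, where
$$\hat\Lambda_k=\min_{f_0,\dots,f_k\in\mathcal F_n}\Big\{\sum_i\big(P_n|\nabla f_i|^2+\operatorname{pen}(f_i)\big)+L^{1/3}\sum_{i,j}\big|P_n(f_if_j)-\mathbf 1_{i=j}\big|\Big\}.\tag{3}$$

**Eigenfunctions.** We test the equation $f=(1+\lambda_k)Tf$ against sign functions. Let $\Psi_m=\{\operatorname{sign}(f-Lf'):f,f'\in\mathcal F_m\}$, and define $\operatorname{pen}(\psi)$ through the least $m$ such that $\psi\in\Psi_m$. The quantity
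$$\hat T(f,\psi)=L\big[\hat G(\chi_+P_n)-\hat G(\chi_-P_n)\big],\qquad\chi_\pm=\tfrac12(f/L\pm\psi),$$
serves as an estimate of $P_n(\psi\,Tf)$. Let $\hat\phi_k$ minimize over $f\in\mathcal F_n$ the criterion
$$|P_nf^2-1|+2L\operatorname{pen}(f)+\max_{\psi\in\Psi_n}\Big\{\big|P_n(\psi f)-(1+\hat\lambda_k)\hat T(f,\psi)\big|-L\operatorname{pen}(\psi)\Big\}.\tag{4}$$

## 3 Results

The first result is an oracle inequality. It holds for all right-hand sides at once and contains no geometric constant.

**Theorem 3.1.** *Let $n$ exceed an absolute constant. With probability at least $1-1/n$, for all $\nu=\psi\mu$ with $\psi\in L^2$,*
$$\|\hat u_\nu-u_\nu\|^2\le2\min_{f\in\mathcal F_n}\big\{\|f-u_\nu\|^2+\operatorname{pen}(f)\big\}.$$

We next control the approximation term. A finite set $\mathcal Z\subset M$ is an *$h$-midpoint set* if for all $x,y\in M$ some $z\in\mathcal Z$ satisfies
$$\rho(x,z)^2+\rho(z,y)^2\le\tfrac12\rho(x,y)^2+h^2.$$
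We shall see that $Ch^{-N}\log n$ random points form such a set with high probability.

**Theorem 3.2.** *Let $0<h\le1$, let $\mathcal Z$ be an $h$-midpoint set, and let $J$ be the integer with $h\le2^{-J}<2h$. Suppose that $\|u\|_\infty$, $\operatorname{Lip}u$ and $\|\Delta u\|_\infty$ are at most $R$. There are numbers $|a_{zj}|\le C$ such that*
$$f=\min_{z\in\mathcal Z,\ 0\le j\le J}\big\{a_{zj}+2^j\rho(\cdot,z)^2\big\}$$
*satisfies*
$$0\le f-u\le Ch,\qquad\|f-u\|_1\le Ch^2,\qquad\|f-u\|^2\le Ch^2\log(2/h).$$
*These bounds persist if each $a_{zj}$ is increased by at most $h^2$, and if moreover $2^jr^2$ is replaced by $\omega_j(r)$ with $L\ge C$. The constant $C$ depends only on $K,N,D,\ell,R$.*

For the rates, suppose that $s\in[2,N]$ and $c_0>0$ satisfy
$$P(B(x,r))\ge c_0r^s\qquad\text{for all }x\in M\text{ and }n^{-1/(s+2)}\le r\le1.\tag{5}$$
By the Bishop-Gromov inequality, **(5) always holds with $s=N$** and $c_0=c_0(K,N,D,\ell)$. It holds with a smaller $s$ if, for instance, $M$ is the product of an $s$-dimensional manifold and a factor of diameter at most $\frac12n^{-1/(s+2)}$. The following is our main result.

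**Theorem 3.3.** *Assume (5), fix $k\ge1$, and put*
$$\varepsilon_n=(\log n)^7\,n^{-2/(s+2)}.$$
*There are $C$ and $n_0$, depending only on $K,N,D,\ell,c_0,k$, such that for $n\ge n_0$ the following hold with probability at least $1-1/n$.*

1. $\sup_{|\psi|\le1}|\hat G(\psi\mu)-G(\psi\mu)|\le C\varepsilon_n$.
2. $|\hat\lambda_k-\lambda_k|\le C\varepsilon_n$.
3. *There is an eigenfunction $\phi$ for $\lambda_k$ with $\|\phi\|_2=1$ and $\|\hat\phi_k-\phi\|_1\le C\varepsilon_n/\gamma$, where $\gamma=1\wedge\min\{|\lambda_j-\lambda_k|:\lambda_j\ne\lambda_k\}$.*

Parts 1 and 3 are optimal up to the logarithm, even when the geometry is given.

**Theorem 3.4.** *Let $M$ be a smooth closed connected manifold of dimension $d\ge2$ whose $k$-th Laplace eigenvalue is simple, with $k\ge1$. Let $\ell>0$. There is $c>0$ such that the following holds for large $n$. For any estimator $\tilde G$, which may use $M$ and the positions of the $2n$ points, there is a density with $\operatorname{Lip}\log p\le\ell$ under which*
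$$\sup_{|\psi|\le1}|\tilde G(\psi\mu)-G(\psi\mu)|\ge c\,n^{-2/(d+2)}$$
*with probability at least $1/2$. The same holds for any estimator $\tilde\phi$ and the loss $\min_\pm\|\tilde\phi\pm\phi_k\|_1$, with a density for which $\lambda_k$ is simple and $\gamma\ge c$.*

## 4 Sketch of the proof of Theorem 3.2

Let $u$ be as in Theorem 3.2. For $0<\tau\le1$ put
$$\varphi_\tau(z)=\max_x\Big\{u(x)-\frac{\rho(x,z)^2}{2\tau}\Big\},\qquad w_\tau(y)=\min_z\Big\{\varphi_\tau(z)+\frac{\rho(y,z)^2}{2\tau}\Big\}-u(y).$$
The function $u+w_\tau$ is the infimum of all paraboloids $a+\rho(\cdot,z)^2/2\tau$ lying above $u$. From the definitions,
$$u\le\varphi_\tau\le u+R^2\tau/2,\qquad0\le w_\tau\le R^2\tau/2.\tag{6}$$
The Hessian of $u$ is not uniformly bounded, so we cannot expect $w_\tau$ to vanish for a fixed $\tau$. It does vanish outside a set that is small in two senses.

**Proposition 4.1.** $\mu(w_\tau>0)\le(2+4K)R^2\tau^2$.

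**Proposition 4.2.** *For every $b>0$,* $\displaystyle\int_{\{w_\tau<b\}}|\nabla w_\tau|^2\,d\mu\le Cb\tau$.

Using only paraboloids centred in $\mathcal Z$ raises the envelope by at most $h^2/\tau$. The resulting gradient error is of order $h/\tau$ in mean square. We use all dyadic $\tau$ between $h$ and $1$, and shift the envelopes so that a given scale is active only where the coarser ones fail.

By Proposition 4.1, that region has measure $O(\tau^2)$. Each scale should thus contribute $(h/\tau)^2\tau^2=h^2$ to the energy. Proposition 4.2 supplies the cutoff functions that justify this localization, and the sum over scales gives the logarithm.

## 5 Discussion

For Lipschitz densities, an unknown geometry with Ricci curvature bounded below costs at most a power of $\log n$ in the estimation of the resolvent and the eigenfunctions.

We do not claim that the eigenvalue rate is minimax. On a known manifold with a smoother density, eigenvalues can be estimated faster than eigenfunctions [CD25]. Our lower bound varies the density, so faster rates may also be possible when $P=\mu$.

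The estimators require exact geodesic distances. They solve finite but nonconvex problems, for which we know no polynomial-time algorithm. Unknown constants are absorbed by powers of $\log n$, which makes $n_0$ large. It remains open whether a practical algorithm attains the same exponent on collapsed spaces.

## Appendix: the geometric facts

From now on, $C$ and $c$ denote positive constants that depend only on the parameters of the statement being proved. Let $H_t=e^{t\Delta}$, with kernel $H_t(x,y)$, and let $V(x,r)=\mu(B(x,r))$.

For a Lipschitz function $f$ and a constant $\beta\ge0$, we write $\Delta f\le\beta$ if $-\int\langle\nabla f,\nabla g\rangle\,d\mu\le\beta\int g\,d\mu$ for every Sobolev function $g\ge0$. This is equivalent to
$$H_tf\le f+\beta t\qquad\text{for all }t>0.\tag{7}$$
To see this, test against $H_rg$ and integrate over $r\in[0,t]$; for the converse, divide by $t$ and let $t\to0$. By (7), the bound $\Delta f\le\beta$ passes to infima of uniformly Lipschitz families.

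We use the following known properties of $\mathrm{RCD}(-K,N)$ spaces of diameter at most $D$.

**(G1)** The space $M$ is compact and geodesic, and $V(x,r')\le C(r'/r)^NV(x,r)$ for $r\le r'$ [Stu06]. For Lipschitz $f$, the function $|\nabla f|$ is almost everywhere the local Lipschitz constant. Two functions have the same gradient almost everywhere on the set where they agree [Che99]. A Sobolev function with $|\nabla f|\le R$ has an $R$-Lipschitz representative [AGS14].

**(G2)** For $t\le1$ [JLZ16],
$$c\,e^{-\rho(x,y)^2/3t}\le V(x,\sqrt t)\,H_t(x,y)\le Ce^{-\rho(x,y)^2/5t}.$$

**(G3)** For $q\in\{2,\infty\}$, $\|\nabla H_tg\|_q\le C(t\wedge1)^{-1/2}\|g\|_q$ [AGS14].

**(G4)** For every $z$, $\Delta\rho(\cdot,z)^2\le C$ [Gig15].

**(G5)** Let $W$ be the quadratic Wasserstein distance, and let $\operatorname{Ent}$ be the entropy relative to $\mu$. The heat flow $\nu_t$ of any probability measure is $W$-continuous on $[0,\infty)$ and satisfies [AGS14]
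$$\tfrac12W^2(\nu_t,\mu)-\tfrac12W^2(\nu_0,\mu)+\int_0^t\operatorname{Ent}(\nu_r)\,dr\le\frac K2\int_0^tW^2(\nu_r,\mu)\,dr.$$

Being a Markov resolvent, $T$ is a contraction on every $L^q(P)$. We also need the following standard consequences of these facts.

**Lemma A.1.**

1. *If $\|g\|_\infty\le1$, then $u=Tg$ satisfies $\|u\|_\infty+\operatorname{Lip}u+\|\Delta u\|_\infty\le C$.*
2. *For $q=\lceil N\rceil$, the operator $T^q$ has norm at most $C$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$.*
3. *The eigenvalue $\lambda_k$ is at most $C=C(K,N,D,\ell,k)$.*

*Proof.* 1. Testing the equation for $u$ against functions divided by $p$ gives $-\Delta u=g-u+\langle\nabla\log p,\nabla u\rangle\in L^2$. Hence $v=(\alpha-\Delta)u$ solves
$$v=g+(\alpha-1)u+Bv,\qquad Bv=\langle\nabla\log p,\nabla(\alpha-\Delta)^{-1}v\rangle.$$
By (G3), for a large constant $\alpha$, the operator $B$ has norm at most $1/2$ on both $L^2$ and $L^\infty$. Since $\|u\|_\infty\le1$, the Neumann series gives $\|v\|_\infty\le C$. This bounds $\Delta u$, and (G3) then bounds $\nabla u$.

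2. By (G1) and (G2), $H_t(x,y)\le Ct^{-N/2}$ for $t\le1$. This bound is equivalent to the Nash inequality $\|f\|_2^{2+4/N}\le C\|f\|^2\|f\|_1^{4/N}$ [CKS87], in which $\mu$ and $P$ can be exchanged at the cost of a constant. The same kernel bound therefore holds for $e^{t\Delta_P}$. Now use $T^q=\frac1{(q-1)!}\int_0^\infty t^{q-1}e^{-t}e^{t\Delta_P}\,dt$.

3. Place $k+1$ disjoint balls of radius $1/(4D(k+1))$ along a geodesic that realizes the diameter. By (G1), their tent functions have bounded Rayleigh quotients. ∎

## Appendix: Proofs

### B.1 Proof of Proposition 4.1

Let $A=\{w_\tau=0\}$, which is closed. Choose a Borel map $z\mapsto x(z)$ that attains the maximum defining $\varphi_\tau(z)$. Then $x(z)\in A$ and $\rho(x(z),z)\le2R\tau$. So the image $\nu_0$ of $\mu$ under this map is concentrated on $A$, and $W(\nu_0,\mu)\le2R\tau$.

Let $\nu_t$ be the heat flow of $\nu_0$. The inequality $u(x)-\varphi_\tau(z)\le\rho(x,z)^2/2\tau$ gives
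$$\tfrac12W^2(\nu_t,\mu)\ge\tau\big(\nu_t(u)-\mu(\varphi_\tau)\big).$$
The coupling $(x(z),z)$ shows that equality holds at $t=0$. Subtracting,
$$\tfrac12W^2(\nu_t,\mu)-\tfrac12W^2(\nu_0,\mu)\ge\tau(\nu_t-\nu_0)(u)=\tau\int_0^t\nu_r(\Delta u)\,dr.$$
Since $\mu(\Delta u)=0$, Pinsker's inequality yields
$$\tau|\nu_r(\Delta u)|\le\tau R\sqrt{2\operatorname{Ent}(\nu_r)}\le\tfrac12\operatorname{Ent}(\nu_r)+R^2\tau^2.$$
Combining these bounds with (G5), we obtain
$$\frac1t\int_0^t\operatorname{Ent}(\nu_r)\,dr\le2R^2\tau^2+\frac Kt\int_0^tW^2(\nu_r,\mu)\,dr.$$
Let $t\to0$. Lower semicontinuity of the entropy gives $\operatorname{Ent}(\nu_0)\le(2+4K)R^2\tau^2$. By Jensen's inequality, $\operatorname{Ent}(\nu_0)\ge-\log\mu(A)\ge\mu(A^c)$. ∎

### B.2 Proof of Proposition 4.2

Write $w=w_\tau$ and $A=\{w=0\}$. By (G4) and stability under infima, $\Delta w\le\beta:=C/\tau$. In particular $H_tw\le\beta t$ on $A$. We first show that
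$$\int_AH_tw\,d\mu=o(t)\qquad\text{as }t\to0.\tag{8}$$

Fix $0<\theta\le1/2$ and let $t\le1/6$. By (G1), $V(x,\sqrt t)\le C(1+\rho(x,y)/\sqrt t)^NV(y,\sqrt t)$. Hence (G2) gives
$$H_{(1-\theta)t}(x,y)H_{\theta t}(y,z)\le\frac{C_\theta}{V(x,\sqrt t)^2}\,e^{-(\rho(x,y)^2+\rho(y,z)^2)/6t}\le C_\theta' H_{6t}(x,y)H_{6t}(x,z).$$
The second step uses $\rho(x,y)^2+\rho(x,z)^2\le3(\rho(x,y)^2+\rho(y,z)^2)$.

For $x\in A$, write $H_tw(x)=\int H_{(1-\theta)t}(x,y)H_{\theta t}w(y)\,d\mu(y)$. The points $y\in A$ contribute at most $\beta\theta t$. The other points contribute at most
$$C_\theta'\,H_{6t}\mathbf 1_{A^c}(x)\,H_{6t}w(x)\le6\beta tC_\theta'\,H_{6t}\mathbf 1_{A^c}(x).$$
By strong continuity, $\int_AH_{6t}\mathbf 1_{A^c}\,d\mu\to0$. Letting $t\to0$ and then $\theta\to0$ proves (8).

Now use (8) on $A$ and (7) on $A^c$:
$$\int_{\{w<b\}}|\nabla w|^2\,d\mu=\lim_{t\to0}\frac1t\int(b-w)_+(H_tw-w)\,d\mu\le b\beta\,\mu(A^c).$$
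Proposition 4.1 completes the proof. ∎

### B.3 Proof of Theorem 3.2

Since $p$ is bounded, we may integrate against $\mu$ throughout.

**Construction.** For $0\le j\le J$, put $\tau_j=2^{-j}$, $b_j=h^2/\tau_j$ and $w_j=w_{\tau_j}$. Define
$$a_{zj}=b_j+\min_x\big\{\varphi_{\tau_j}(x)+\rho(x,z)^2/\tau_j\big\},\qquad g_j=\min_{z\in\mathcal Z}\big\{a_{zj}+\rho(\cdot,z)^2/\tau_j\big\}.$$
The coefficients are bounded by (6). For all $x,y$, the minimum over $z\in\mathcal Z$ of $\rho(x,z)^2+\rho(z,y)^2$ lies between $\frac12\rho(x,y)^2$ and $\frac12\rho(x,y)^2+h^2$. Therefore, even after increasing the coefficients by at most $h^2\le b_j$,
$$w_j+b_j\le g_j-u\le w_j+3b_j.\tag{9}$$
Let $f=\min_jg_j$, $w=f-u$ and $B=2R^2+8$. By (6) and (9), $0<w<Bb_J\le Bh$.

**A Caccioppoli inequality.** Let $v\ge0$ and $\chi$ be Lipschitz, with $\Delta v\le\beta$, and let $b>0$. Testing against $\chi^2(b-v)_+$ and applying Young's inequality gives
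$$\int_{\{v<b\}}\chi^2|\nabla v|^2\le2\beta b\int\chi^2+4b^2\int|\nabla\chi|^2.\tag{10}$$

We apply this to $v_i=\min\{g_j-u:b_j\le Bb_i\}$. By (G4), $\Delta v_i\le C/\tau_i$. An index $j$ that attains the minimum in $f$ satisfies $b_j\le w$, by (9). Hence $v_i=w$ on the open set $\{w<Bb_i\}$, and (10) gives
$$\int_{\{w<Bb_i\}}\chi^2|\nabla w|^2\le C\frac{b_i}{\tau_i}\int\chi^2+Cb_i^2\int|\nabla\chi|^2.\tag{11}$$

**Summation over levels.** Taking $i=0$ and $\chi=1$ shows that the energy of $w$ on $\{w<4b_0\}$ is at most $Ch^2$. The rest of $M$ is covered by the sets
$$S_i=\{4b_i\le w<Bb_i\},\qquad0\le i\le J.$$
On $S_i$ we have $w_i\ge b_i$, by (9). So $\chi_i=\min(w_i/b_i,1)$ equals $1$ on $S_i$. Propositions 4.1 and 4.2 give
$$\mu(S_i)\le\int\chi_i^2\le C\tau_i^2,\qquad\int|\nabla\chi_i|^2\le C\tau_i/b_i.$$
By (11),
$$\int_{S_i}|\nabla w|^2\le Cb_i\tau_i=Ch^2.$$
Summing over $i$ gives $\int|\nabla w|^2\le Ch^2\log(2/h)$. Moreover,
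$$\int w\le4h^2+C\sum_ib_i\tau_i^2\le Ch^2,$$
and so $\int w^2\le Ch^3$.

**Truncation of the slopes.** The functions $\omega_j(r)$ and $r^2/\tau_j$ differ only for $r>L\tau_j/2$, where both are at least $Lr/2$. Since $\varphi_{\tau_j}\ge u$, we have $a_{zj}\ge u(z)-R^2\tau_j/4$. Suppose that $L\ge2R$ and $\rho(y,z)>L\tau_j/2$. In either version, the piece $(z,j)$ then has value at least
$$u(y)+\big[(L/2-R)L/2-R^2/4\big]\tau_j$$
at $y$. On the other hand, (6), (9) and $b_j\le\tau_j$ give $g_j(y)\le u(y)+(R^2/2+3)\tau_j$. For $L\ge C$ such a piece never attains the minimum, so the truncation leaves $g_j$ unchanged. ∎

### B.4 Proof of Theorem 3.1

Put $\eta_m=L^2\sqrt{m/n}$, so that $\operatorname{pen}(m)=L\eta_m^2$. Call an increasing sequence $(\mathcal G_m)_{m\le n}$ of function classes *admissible* if it does not depend on the $X_i$, its functions are bounded by $CL$, and $\log|\mathcal G_m|\le CmL^2$.

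**Lemma B.1.** *For an admissible sequence, with probability at least $1-n^{-2}$, all $m\le n$ and all $a,b\in\mathcal G_m$ satisfy*
$$|(P_n-P)(ab)|\le C(\eta_m\|b\|_2+\eta_m^2),\tag{12}$$
$$\big|P_n|b|-\|b\|_1\big|\le\tfrac12\|b\|_1+C\operatorname{pen}(m).\tag{13}$$

*Proof.* We may enlarge the classes to contain the signs of their members. Condition on the landmarks. The product $ab$ is bounded by $CL^2$ and has variance at most $CL^2\|b\|_2^2$. Apply Bernstein's inequality with failure probability $e^{-C'mL^2}$, for a large $C'$. A union bound gives (12). For (13), take $a=\operatorname{sign}b$, and use $\|b\|_2^2\le CL\|b\|_1$ and Young's inequality. ∎

Below we apply this lemma to a bounded number of admissible sequences, each indexed by tuples of bounded length from $\mathcal F_m$. We work on the intersection of the corresponding events.

For $f,g\in\mathcal F_m$, factor the differences of squares and use $\big||\nabla f|-|\nabla g|\big|\le|\nabla(f-g)|$. Then (12) gives, with an absolute constant,
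$$\big|(P_n-P)(|\nabla f|^2-|\nabla g|^2)\big|+\big|(P_n-P)(f^2-g^2)\big|\le C(\eta_m\|f-g\|+\eta_m^2).\tag{14}$$

Write $\mathcal R(f)=\|f-u_\nu\|^2+\operatorname{pen}(f)$ and $\eta^2=(\operatorname{pen}(f)+\operatorname{pen}(\hat u_\nu))/L$. By (1), (2) and (14),
$$\mathcal R(\hat u_\nu)\le\mathcal R(f)+C(\eta\|\hat u_\nu-f\|+\eta^2)\le\mathcal R(f)+\tfrac13\big(\mathcal R(\hat u_\nu)+\mathcal R(f)\big),$$
where the last step holds once $L$ exceeds an absolute constant. Hence $\mathcal R(\hat u_\nu)\le2\mathcal R(f)$. ∎

### B.5 Proof of Theorem 3.3

Throughout, $n$ is large. Put $\delta=n^{-2/(s+2)}$, and let $m_*$ be the largest power of two not exceeding $n^{s/(s+2)}$. Then $m_*/n\le\delta$ and $m_*^{-2/s}\le2\delta$.

Let $\mathcal U=\{Tg:\|g\|_\infty\le R_0\}$. By Lemma A.1, we can choose the constant $R_0$ so that $\mathcal U$ contains:

- the functions $u_{\psi\mu}$ and $(1+\lambda_k)T\psi$, for $|\psi|\le1$;
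- every function of $L^2$ norm at most $2$ in the span of the $\phi_j$ with $\lambda_j\le2\lambda_k+1$.

By the same lemma, all members of $\mathcal U$ satisfy the hypothesis of Theorem 3.2 with one constant $R$.

#### B.5.1 Random landmarks and a uniform deviation bound

**Lemma B.2.** *With probability at least $1-n^{-2}$, for every power of two $m\le m_*$ and every $u\in\mathcal U$, there is $u_m\in\mathcal F_m$ with*
$$\|u-u_m\|_\infty\le C,\qquad\|u-u_m\|_1+\|u-u_m\|^2\le CL^2m^{-2/s}.\tag{15}$$
*We may take $u_1=0$.*

*Proof.* Let $h=(C_1L/m)^{1/s}$, for a large constant $C_1$. Then $h\ge n^{-1/(s+2)}$. If $h$ exceeds a small constant, the choice $u_m=0$ satisfies (15). Suppose that it does not.

For $x,y\in M$, consider
$$e=\rho(x,\cdot)^2+\rho(y,\cdot)^2-\tfrac12\rho(x,y)^2.$$
This function is nonnegative, vanishes at a midpoint $z_0$ of $x$ and $y$, and satisfies $\Delta e\le C$. By (7), $H_{h^2}e(z_0)\le Ch^2$. By (G2), the mean of $e$ on $B(z_0,h)$ is at most $Ch^2$, for $\mu$ and hence for $P$. Markov's inequality and (5) give
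$$P(e\le2Ch^2)\ge c_0h^s/2.$$

The first $m$ landmarks all miss this set with probability at most $n^{-c_0C_1/2}$. Take a union bound over $m$ and over the at most $Ch^{-4N}$ pairs of points in an $h^2$-net of $M$. Since $e$ is $3D$-Lipschitz in each of $x$ and $y$, the first $m$ landmarks form a $Ch$-midpoint set with the stated probability.

Now apply Theorem 3.2. As $h^2\ge1/n$, we may round the coefficients up to $n^{-1}\mathbb Z$. Finally, $h^2\le CLm^{-2/s}$ because $s\ge2$. ∎

Write $u_*=u_{m_*}$ and $\sigma_m^2=\eta_m^2+L^4\delta$. Let $d_1$ and $d_0$ denote the distances to $\mathcal U$ in the norms $\|\cdot\|$ and $\|\cdot\|_2$.

**Lemma B.3.** *Let $(\mathcal G_m)$ be admissible. On the events of Lemmas B.1 and B.2, all $f\in\mathcal F_m$ and $g,g'\in\mathcal G_m$ satisfy*
$$\big|(P_n-P)|\nabla f|^2\big|\le C\big(\sigma_md_1(f)+\sigma_m^2\big),$$
$$|(P_n-P)(gg')|\le C\big(\sigma_m(d_0(g)+d_0(g'))+\sigma_m^2\big).$$

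*Proof.* Let $u\in\mathcal U$. Telescope along $0=u_1,u_2,u_4,\dots,u_*$. By (14) and (15), the step that ends at $u_j$ changes $(P_n-P)|\nabla\cdot|^2$ by at most
$$C\big(L^3j^{1/2-1/s}n^{-1/2}+L^4j/n\big)\le C(L^3\delta+L^4j/n).$$
Here we used $s\ge2$ and $j\le n^{s/(s+2)}$. Summing over the powers of two $j\le m_*$ gives $\big|(P_n-P)|\nabla u_*|^2\big|\le CL^4\delta$.

Next compare $f$ with $u_*$, using (14) in $\mathcal F_{m\vee m_*}$. Since $\eta_{m\vee m_*}\le\sigma_m$ and $\|u-u_*\|\le C\sigma_m$, this costs at most $C(\sigma_m\|f-u\|+\sigma_m^2)$. Taking the infimum over $u$ proves the first bound.

For the second bound, take $u,u'\in\mathcal U$ and telescope the products $u_ju'_j$ in the same way. At each step, and in the final comparison with $gg'$, apply (12) to both terms of the identity $ab-a'b'=a(b-b')+b'(a-a')$. The estimates are the same, with $L^2$ norms. ∎

#### B.5.2 The resolvent

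Let $\nu=\psi\mu$ with $|\psi|\le1$, so that $u_\nu\in\mathcal U$. By (1), the objective in (2) equals
$$G(\nu)-\|f-u_\nu\|^2-\operatorname{pen}(f)-(P_n-P)(|\nabla f|^2+f^2).$$
By Lemma B.3 and Young's inequality, the last term has absolute value at most
$$\tfrac12\|f-u_\nu\|^2+\tfrac12\operatorname{pen}(f)+CL^4\delta.$$
Hence $\hat G(\nu)\le G(\nu)+CL^4\delta$. The choice $f=(u_\nu)_*$ gives $\hat G(\nu)\ge G(\nu)-CL^5\delta$. This proves part 1.

#### B.5.3 The eigenvalues

Let $\Lambda_k=\lambda_0+\dots+\lambda_k$. For the upper bound, take $f_i=(\phi_i)_*$ and $e_i=f_i-\phi_i$. By (15) and the boundedness of $\phi_i$,
$$P|\nabla f_i|^2=\lambda_i+2\lambda_iP(\phi_ie_i)+P|\nabla e_i|^2=\lambda_i+O(L^2\delta),\qquad P(f_if_j)=\mathbf 1_{i=j}+O(L^2\delta).$$
By Lemma B.3, replacing $P$ by $P_n$ costs $O(L^4\delta)$. Therefore
$$\hat\Lambda_k\le\Lambda_k+CL^5\delta.\tag{16}$$

Now let $f_0,\dots,f_k$ attain the minimum in (3), and let $m$ be the least index such that $\mathcal F_m$ contains them all. By (16), $P_nf_i^2\le2$ and $\eta_m^2\le C/L$. Then (12) gives $\|f_i\|_2\le2$. So the projection $v_i$ of $f_i$ on the eigenspaces with $\lambda_j\le2\lambda_k+1$ belongs to $\mathcal U$. Put
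$$\kappa^2=\sum_i\|f_i-v_i\|^2,\qquad\Gamma=\sum_{i,j}|P(f_if_j)-\mathbf 1_{i=j}|,\qquad\alpha_j=\sum_i\big(P(f_i\phi_j)\big)^2.$$
Each $\alpha_j$ is at most the norm of the Gram matrix of the $f_i$, hence at most $1+\Gamma$. Also, $\lambda_j-\lambda_k\ge(1+\lambda_j)/2$ whenever $\lambda_j>2\lambda_k+1$. It follows that
$$\sum_iP|\nabla f_i|^2=\lambda_k\sum_iPf_i^2+\sum_j(\lambda_j-\lambda_k)\alpha_j\ge\Lambda_k-(k+2)\lambda_k\Gamma+\tfrac12\kappa^2.$$
By Lemma B.3,
$$\hat\Lambda_k\ge\Lambda_k+\tfrac12\kappa^2+(L^{1/3}-C)\Gamma+\operatorname{pen}(m)-CL^{1/3}(\sigma_m\kappa+\sigma_m^2).$$
The subtracted term is at most $\frac12\kappa^2+CL^{2/3}\sigma_m^2$, and $CL^{2/3}\sigma_m^2\le\operatorname{pen}(m)+L^5\delta$. Thus $\hat\Lambda_k\ge\Lambda_k-L^5\delta$. The same two bounds hold for $k-1$, so
$$|\hat\lambda_k-\lambda_k|\le CL^5\delta.\tag{17}$$
This proves part 2.

#### B.5.4 The eigenfunctions

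Let $S=(1+\lambda_k)T$ and $e(f)=f-Sf$.

**Step 1: the test statistics.** Let $f\in\mathcal F_m$ and $\psi\in\Psi_m$. Let $\chi$ be either of $\chi_\pm$, so that $|\chi|\le1$ and $T\chi\in\mathcal U$. Define the quadratic form
$$Q(\chi)=P(\chi T\chi)+2(P_n-P)(\chi T\chi).$$
By (1), the objective that defines $\hat G(\chi P_n)$, evaluated at $g\in\mathcal F_n$, equals
$$Q(\chi)-\|g-T\chi\|^2-\operatorname{pen}(g)+2(P_n-P)\big(\chi(g-T\chi)\big)-(P_n-P)(|\nabla g|^2+g^2).$$
By (12) and Lemma B.3, the last two terms together have absolute value at most $\frac12\|g-T\chi\|^2+\frac12\operatorname{pen}(g)+C\sigma_m^2$. As in B.5.2, this gives
$$|\hat G(\chi P_n)-Q(\chi)|\le C(\eta_m^2+L^5\delta).$$
Polarizing and multiplying by $L$, we find
$$\hat T(f,\psi)=P_n(\psi Tf)+(P_n-P)(fT\psi)+O\big(\operatorname{pen}(m)+L^6\delta\big).$$

Both $Sf/L$ and $T\psi$ lie in $\mathcal U$. Lemma B.3, applied to $f/L$ and $T\psi$, therefore gives
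$$|(P_n-P)(fT\psi)|\le C\big(\sigma_m\|e(f)\|_2+L\sigma_m^2\big).$$
We have $\|e(f)\|_2^2\le CL\|e(f)\|_1$. Using Young's inequality and (17), we conclude that
$$\Big|P_n(\psi f)-(1+\hat\lambda_k)\hat T(f,\psi)-P_n\big(\psi\,e(f)\big)\Big|\le\tfrac14\|e(f)\|_1+C\big(\operatorname{pen}(m)+L^6\delta\big).\tag{18}$$

**Step 2: the minimum of the criterion.** Take $f=(\phi_k)_*$. Since $e(\phi_k)=0$ and $T$ contracts $L^1$, (15) gives $\|e(f)\|_1\le CL^2\delta$. By (13), $P_n|e(f)|\le CL^5\delta$. We saw in B.5.3 that $|P_nf^2-1|\le CL^4\delta$.

In (18) we may take $\operatorname{pen}(m)\le L^5\delta+\operatorname{pen}(\psi)$. The contribution of $\operatorname{pen}(\psi)$ is absorbed by the term $-L\operatorname{pen}(\psi)$ in (4). So the minimum of (4) is at most $CL^6\delta$.

**Step 3: the residual of the minimizer.** Now let $f=\hat\phi_k$, and let $m\ge m_*$ be the least index such that $f\in\mathcal F_m$. Put
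$$v=Sf/L\in\mathcal U,\qquad\psi=\operatorname{sign}(f-Lv_*)\in\Psi_m.$$
Since $e(f)=f-Lv$, (13) and (15) give
$$P_n\big(\psi\,e(f)\big)\ge P_n|e(f)|-2P_n|L(v-v_*)|\ge\tfrac12\|e(f)\|_1-C\big(\operatorname{pen}(m)+L^3\delta\big).$$
Insert this $\psi$ in (4), and use (18) and $\operatorname{pen}(m)\le\operatorname{pen}(f)+L^5\delta$. Comparing with Step 2, we obtain
$$|P_nf^2-1|+\tfrac14\|e(f)\|_1+\tfrac L2\operatorname{pen}(f)\le CL^6\delta.\tag{19}$$
In particular $\sigma_m^2\le CL^4\delta$, and (12) gives $\|f\|_2\le2$.

**Step 4: conclusion.** Let $\phi'\in\mathcal U$ be the projection of $f$ on the eigenspace of $\lambda_k$, and let $q$ be as in Lemma A.1. The function $\phi'$ is also the projection of $S^qf$. On the orthogonal complement of the eigenspace, $1-S$ has an inverse of $L^2$ norm at most $C/\gamma$. Hence
$$\|S^qf-\phi'\|_2\le\frac C\gamma\|S^qe(f)\|_2\le\frac C\gamma\|e(f)\|_1.$$
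Since $f-S^qf=\sum_{j<q}S^je(f)$, (19) gives $\|f-\phi'\|_1\le CL^6\delta/\gamma$.

It remains to normalize $\phi'$. As $f$ and $\phi'$ are bounded by $CL$,
$$\|f-\phi'\|_2^2+\big|\|f\|_2^2-\|\phi'\|_2^2\big|\le CL^7\delta/\gamma.$$
Lemma B.3 then gives $|(P_n-P)f^2|\le CL^7\delta/\gamma$. Together with (19), this shows that $\big|\|\phi'\|_2-1\big|\le CL^7\delta/\gamma$. Take for $\phi$ a unit eigenfunction nearest to $\phi'$ in $L^2$. This proves part 3.

The events used above fail with total probability at most $Cn^{-2}\le1/n$. ∎

### B.6 Proof of Theorem 3.4

Let $\phi$ be the normalized $k$-th eigenfunction for $p=1$. Choose a coordinate cube on which $|\nabla\phi|\ge c$ and $\mu$ is Lebesgue measure. In it, place $J\asymp r^{-d}$ disjoint cubes of side $r$, with corners $x_j$. Fix a nonzero $b\in C_c^\infty((0,1)^d)$ of mean zero. For $\theta\in\{0,1\}^J$, let
$$p_\theta(x)=1+ar\sum_j\theta_j\,b\big((x-x_j)/r\big).$$
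For a small constant $a>0$, these are densities with $\operatorname{Lip}\log p_\theta\le\ell$.

We treat the two problems together. In the first, $u_\theta$ denotes $u_{\psi_0\mu}$ under $p_\theta$, where $\psi_0=\phi/\|\phi\|_\infty$. In the second, $u_\theta$ is the normalized $k$-th eigenfunction under $p_\theta$, with eigenvalue $\lambda(\theta)$, signed to correlate positively with $\phi$. In both cases $u_0$ is a positive multiple of $\phi$.

The forms $\int|\nabla f|^2p_\theta\,d\mu$ and $\int f^2p_\theta\,d\mu$ differ from their values at $\theta=0$ by factors $1+O(r)$. By standard perturbation theory, $\|u_\theta-u_0\|\le Cr$. Likewise $|\lambda(\theta)-\lambda(0)|\le Cr$, and this eigenvalue stays simple with gap at least $c$.

The function $\Delta u_\theta+\langle\nabla\log p_\theta,\nabla u_\theta\rangle$ equals $u_\theta-\psi_0/p_\theta$ in the first problem and $-\lambda(\theta)u_\theta$ in the second. In either case,
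$$\|\Delta(u_\theta-u_{\theta'})+\zeta\|_{L^2(\mu)}\le Cr,\qquad\zeta=\langle\nabla(p_\theta-p_{\theta'}),\nabla u_0\rangle.$$

The function $\zeta$ is smooth, with $\|\zeta\|_\infty\le C$ and $\|\Delta\zeta\|_\infty\le Cr^{-2}$. Since $b$ is nonzero and compactly supported, $\int(\xi\cdot\nabla b)^2\ge c|\xi|^2$ for all $\xi\in\mathbb R^d$. So if $\theta$ and $\theta'$ differ in at least $J/8$ places and $r$ is small, then $\int\zeta^2d\mu\ge c$. Integrating by parts,
$$Cr^{-2}\|u_\theta-u_{\theta'}\|_{L^1(\mu)}\ge\Big|\int\zeta\,\Delta(u_\theta-u_{\theta'})\,d\mu\Big|\ge c-Cr.$$
Thus $\|u_\theta-u_{\theta'}\|_{L^1(\mu)}\ge cr^2$.

In the second problem we also have $\|u_\theta+u_{\theta'}\|_{L^1(\mu)}\ge c$, so the separation holds modulo sign. In the first problem, put $\psi_1=\operatorname{sign}(u_\theta-u_{\theta'})$. The identity
$$\int\psi_1u_\theta\,d\mu=G_\theta\big(\tfrac12(\psi_0+\psi_1)\mu\big)-G_\theta\big(\tfrac12(\psi_0-\psi_1)\mu\big)$$
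shows that $\sup_{|\psi|\le1}|G_\theta(\psi\mu)-G_{\theta'}(\psi\mu)|\ge cr^2$.

The Varshamov-Gilbert lemma provides at least $2^{J/8}$ words, including $0$, at mutual Hamming distance at least $J/8$. The Kullback divergence of the sample law under $p_\theta$ from that under $p_0$ is at most
$$2n\int(p_\theta-1)^2d\mu\le Cnr^2.$$
Take $r=c_1n^{-1/(d+2)}$. The divergence is then at most $Cc_1^{d+2}J$. For small $c_1$, Fano's method [Tsy09, Theorem 2.5] shows that any estimator has loss at least $cr^2$, with probability at least $1/2$, under one of these densities. ∎
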